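\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\avr}{\textsf{AverageRate}}
\newcommand{\ext}{\textsf{Externality}}
\newcommand{\R}{\mathbb R}

\title{\bf Norm Distortion for Online Speed Scaling:\\ The Exact Competitive Ratio of Average Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online algorithms that meet job deadlines on variable-speed machines while using little energy, where running at speed $s$ takes power $s^\alpha$. The simplest such algorithm, \avr, spreads each job evenly over its time window. In 1995, Yao, Demers and Shenker placed its competitive ratio between $\alpha^\alpha$ and $2^{\alpha-1}\alpha^\alpha$. To our knowledge the exact value has not been known for any $\alpha>1$. We determine it for all of them, by writing the energy as an inner product with an optimal schedule and applying a sharp norm distortion inequality.

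First, we show that on one machine the ratio is exactly $c^\alpha$, where $c$ is the positive solution of $c=\alpha+(\alpha-1)c^{-1/(\alpha-1)}$. This is $3+2\sqrt2$ for $\alpha=2$ and $64$ for $\alpha=3$.

Next, we show that the ratio is the same on any number of machines with migration. The upper bound holds even if the machines are unrelated and each has its own convex power function of degree at most $\alpha$.

Finally, we give an $\alpha^\alpha$-competitive algorithm for this general model, in which each arriving job is charged for the energy it makes other jobs use. The best previous bound for machines with different power functions was $2^{\alpha-1}\alpha^\alpha+1$.
\end{abstract}

\section{Introduction}

A processor saves energy by running slowly, and a scheduler must weigh this saving against the deadlines of its jobs. The algorithmic study of this tradeoff began with Yao, Demers and Shenker~\cite{YDS95}. In their model each job has a release date, a deadline and an amount of work, and running at speed $s$ takes power $s^\alpha$ for a constant $\alpha>1$. An online algorithm learns of a job at its release date. Its \emph{competitive ratio} is the worst-case ratio of its energy to that of an optimal offline schedule.

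The first online algorithm to be analyzed in this model was \avr, which processes each job at a constant rate from its release date to its deadline. It needs no coordination among jobs, and so it carries over to many other settings. Yao et al.\ proved that its ratio is at least $\alpha^\alpha$ and at most $2^{\alpha-1}\alpha^\alpha$, and conjectured that the lower bound is the truth. Bansal, Bunde, Chan and Pruhs~\cite{BBCP11} refuted this with a lower bound of $((2-\delta)\alpha)^\alpha/2$, where $\delta\to0$ as $\alpha\to\infty$. In the two most studied cases the ratio was left between $4$ and $8$ (for $\alpha=2$) and between about $48$ and $108$ (for $\alpha=3$).

We close the gap with a method that Cole, Correa, Gkatzelis, Mirrokni and Olver~\cite{CCGMO} introduced to bound the price of anarchy of scheduling games. They map each configuration to a vector whose norm measures its cost. A bound for each job, summed over the jobs, becomes an inner product between the equilibrium and the optimum. The Cauchy--Schwarz inequality separates the two, and a distortion inequality between norms leads back to the optimal cost.

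The connection to speed scaling is direct. Their map sends jobs with weights $\delta_j$ and size-to-weight ratios $\rho_j$ to the function $y\mapsto\sum_{j:\rho_j\ge y}\delta_j$. This is the speed of \avr\ on jobs with windows $[0,\rho_j]$ and rates $\delta_j$. For general windows we follow the same three steps, with H\"older's inequality in place of Cauchy--Schwarz when $\alpha\ne2$. The distortion that appears is the norm of the uncentered Hardy--Littlewood maximal operator, which Grafakos and Montgomery-Smith~\cite{GM97} computed exactly. None of the three steps loses anything in the worst case.

\paragraph{Our Results.}
Let $c=c_\alpha$ be the positive solution of
\begin{equation}\label{eq:c}
c=\alpha+(\alpha-1)\,c^{-1/(\alpha-1)}.
\end{equation}
We prove that the competitive ratio of \avr\ on one machine is exactly $c^\alpha$ (Theorems~\ref{thm:single} and~\ref{thm:lower}). Since $c_2=1+\sqrt2$ and $c_3=4$, the ratio is $3+2\sqrt2\approx5.83$ for $\alpha=2$ and $64$ for $\alpha=3$. Since $c>\alpha$, the conjecture of Yao et al.\ fails for every $\alpha>1$. For large $\alpha$, \eqref{eq:c} gives $c=2\alpha-1-\ln(2\alpha)+o(1)$, and so
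\[
c^\alpha=(1+o(1))\,\frac{(2\alpha)^\alpha}{\sqrt{2e\alpha}}.
\]
The old upper bound is therefore too large by a factor of order $\sqrt\alpha$.

We then turn to several machines, where a job may migrate but may not run on two machines at once. Albers, Antoniadis and Greiner~\cite{AAG15} extended \avr\ to identical machines and proved a bound of $2^{\alpha-1}\alpha^\alpha+1$. Albers, Bampis, Letsios, Lucarelli and Stotz~\cite{ABLLS17} obtained the same bound, up to a factor $1+\epsilon$, for machines with different exponents of at most $\alpha$. We show that the exact ratio is again $c^\alpha$, for every number of machines (Theorem~\ref{thm:multi}). Our upper bound also allows job sizes that depend on the machine, and general convex power functions. To avoid the additive $1$ we strengthen the inequality of~\cite{GM97}. The proof of the stronger form is short and is given in Appendix~\ref{app:distortion}, so our results do not depend on~\cite{GM97}.

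Finally, we use a second idea from~\cite{CCGMO}, that of charging each job for the externality it causes. This yields an $\alpha^\alpha$-competitive algorithm for unrelated machines with migration (Theorem~\ref{thm:ext}). To our knowledge, the bound of~\cite{ABLLS17} was the best available for any online algorithm on machines with different power functions.

\paragraph{Other Related Work.}
On one machine there are algorithms with better ratios than \avr. Bansal, Kimbrel and Pruhs~\cite{BKP07} showed that Optimal Available has ratio $\alpha^\alpha$, and gave an algorithm with ratio $2(\alpha/(\alpha-1))^\alpha e^\alpha$. They analyzed the latter with inequalities of Hardy and Littlewood, so maximal functions are not new to speed scaling. Bansal, Chan, Katz and Pruhs~\cite{BCKP12} gave further improvements and a general lower bound of $e^{\alpha-1}/\alpha$.

On identical machines the ratio $\alpha^\alpha$ is achieved by an extension of Optimal Available~\cite{AAG15}, and by a greedy primal-dual algorithm of Kling and Pietrzyk~\cite{KP15}. Gupta, Krishnaswamy and Pruhs~\cite{GKP12} obtained $\alpha^\alpha$ for online fractional assignment to unrelated resources, where a job may use many resources at once. The analysis in Section~\ref{sec:ext} follows the pattern of these last two papers. Bampis et al.~\cite{BKLLS18} study the offline problem on unrelated machines.

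\section{Preliminaries}\label{sec:prelim}

There are $m$ machines and finitely many jobs. Job $j$ has a \emph{window} $I_j=[r_j,d_j]$ of length $|I_j|>0$, and a size $p_{ij}\in(0,\infty]$ on machine $i$, finite for at least one $i$. Doing $x$ units of work for $j$ on machine $i$ completes a fraction $x/p_{ij}$ of it. Each job must be completed within its window. Preemption and migration are allowed. At any time a machine runs at most one job and a job runs on at most one machine. Machine $i$ uses power $P_i(s)$ at speed $s$, and energy is power integrated over time. We write $\OPT$ for the minimum total energy.

Fix $\alpha>1$ and let $q=\alpha/(\alpha-1)$. A \emph{power function of degree at most $\alpha$} is a convex, continuously differentiable function $P:[0,\infty)\to[0,\infty)$ such that $P(0)=0$, $P(s)/s\to\infty$ as $s\to\infty$, and
\begin{equation}\label{eq:degree}
P(bs)\le b^\alpha P(s)\qquad\text{for all } b\ge1,\ s\ge0.
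\end{equation}
Examples are $as^\beta$ with $a>0$ and $1<\beta\le\alpha$, and sums of these. The machines are \emph{identical} if $p_{ij}$ does not depend on $i$ and $P_i(s)=s^\alpha$ for all $i$.

As in~\cite{AAG15}, we take release dates and deadlines to be integers, and call $[t,t+1)$ \emph{slot} $t$. (Section~\ref{sec:single} does not use this assumption.) A \emph{plan} for a slot gives an amount of work $x_{ij}\ge0$ and a time \emph{share} $\tau_{ij}\ge0$ for each machine and job, such that the shares of each machine and the shares of each job sum to at most $1$. Its energy is $\sum_{i,j}E_i(x_{ij},\tau_{ij})$, where
\[
E_i(x,\tau)=\tau P_i(x/\tau),\qquad E_i(0,0)=0,\qquad E_i(x,0)=\infty\ \text{ for }x>0.
\]
The function $E_i$ is convex, lower semicontinuous and nonincreasing in $\tau$. A plan can be executed within its slot with exactly this energy, by decomposing the matrix of shares into matchings~\cite{LL78}. Conversely, by Jensen's inequality, any schedule for a slot uses at least the energy of the plan given by its work and time totals.

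The main algorithm we study is the following.
\begin{description}
\item[\avr~\cite{YDS95,AAG15,ABLLS17}:] In each slot, complete a fraction $1/|I_j|$ of every job $j$ whose window contains the slot, using a plan of minimum energy.
\end{description}

The right side of~\eqref{eq:c} decreases in $c$, so the equation has one positive solution, and $c>\alpha$. We will use it in the form
\begin{equation}\label{eq:c2}
c-1=(\alpha-1)(1+c^{1-q}).
\end{equation}
For functions on $\R$ we write $\ip{f,g}=\int fg$ and $\avg_I g=|I|^{-1}\int_I g$, and $\norm{\cdot}_r$ is the $L^r$ norm. We write $z_+=\max\{z,0\}$.

\section{A Single Machine}\label{sec:single}

In this section there is one machine with power $s^\alpha$, and job $j$ has size $w_j$. \avr\ runs at speed
\[
s=\sum_j\frac{w_j}{|I_j|}\,\mathbf 1_{I_j},
\]
and its energy is $\norm{s}_\alpha^\alpha$. For $g\ge0$, the \emph{uncentered maximal function} $Mg(t)$ is the supremum of $\avg_Ig$ over all bounded intervals $I$ of positive length that contain $t$. The next lemma plays the part of the Nash condition in~\cite{CCGMO}.

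\begin{lemma}\label{lem:cross}
Let $s^*$ be the speed function of any feasible schedule. For every $g\ge0$ in $L^q$,
\[
\ip{s,g}=\sum_jw_j\avg_{I_j}g\le\ip{s^*,Mg}.
\]
\end{lemma}
\begin{proof}
The equality follows from the formula for $s$. Let $S_j\subseteq I_j$ be the set of times at which the feasible schedule runs $j$. These sets are disjoint and $\int_{S_j}s^*=w_j$. For $t\in S_j$ we have $\avg_{I_j}g\le Mg(t)$. Hence $w_j\avg_{I_j}g\le\int_{S_j}s^*Mg$, and we sum over $j$.
\end{proof}

It remains to compare the norms of $Mg$ and $g$.

\begin{theorem}[\cite{GM97}]\label{thm:gm}
For $1<q<\infty$, the best constant $C$ in the inequality $\norm{Mg}_q\le C\norm g_q$ on $\R$ is the positive solution of $(q-1)C^q-qC^{q-1}=1$.
\end{theorem}

Multiplying this equation by $(\alpha-1)C^{1-q}$ gives~\eqref{eq:c}, so $C=c$.

\begin{theorem}\label{thm:single}
On a single machine, the competitive ratio of \avr\ is at most $c^\alpha$.
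\end{theorem}
\begin{proof}
Let $s^*$ be the speed function of an optimal schedule and let $g=s^{\alpha-1}$, so that $\norm g_q=\norm s_\alpha^{\alpha-1}$. By Lemma~\ref{lem:cross}, H\"older's inequality and Theorem~\ref{thm:gm},
\[
\norm s_\alpha^\alpha=\ip{s,g}\le\ip{s^*,Mg}\le\norm{s^*}_\alpha\norm{Mg}_q\le c\,\norm{s^*}_\alpha\norm s_\alpha^{\alpha-1}.
\]
Hence $\norm s_\alpha^\alpha\le c^\alpha\norm{s^*}_\alpha^\alpha$.
\end{proof}

The bound is tight. The instances, given in Appendix~\ref{app:lower}, are built from the extremal function $|t|^{-1/q}$ of~\cite{GM97} and the intervals on which its maximal averages are attained.

\begin{theorem}\label{thm:lower}
For every $\alpha>1$ and every $m\ge1$, the competitive ratio of \avr\ on $m$ identical machines is at least $c^\alpha$.
\end{theorem}

\section{Parallel and Unrelated Machines}\label{sec:multi}

In this section we show that migration and heterogeneity do not change the ratio.

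\begin{theorem}\label{thm:multi}
On unrelated machines with power functions of degree at most $\alpha$, the competitive ratio of \avr\ is at most $c^\alpha$. This is tight for every number of machines, even if they are identical.
\end{theorem}

A natural approach is to divide each job among the machines as an optimal schedule does, and to apply Theorem~\ref{thm:single} to each machine. This fails because a lightly loaded machine would run slowly, and the shares of a job could then sum to more than $1$. We prevent this by giving each piece of a job a minimum speed.

\paragraph{A comparison schedule.}
Fix an optimal schedule. Let $S_{ij}$ be the set of times at which it runs $j$ on $i$, let $\theta_{ij}=|S_{ij}|$, and let $\sigma_{ij}$ be the average speed of $i$ over $S_{ij}$. We discard pairs with no work, so $\theta_{ij},\sigma_{ij}>0$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
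\sum_{i,j}\theta_{ij}P_i(\sigma_{ij})\le\OPT.
\end{equation}
In each slot $t$ of the window $I_j$, assign work $x_{ij}=\theta_{ij}\sigma_{ij}/|I_j|$ to machine $i$. Let the \emph{level} $L_i(t)$ be the least $L\ge0$ such that
\[
\sum_{j:\ \text{slot } t\,\subseteq I_j}\frac{x_{ij}}{\max\{\sigma_{ij},L\}}\le1.
\]
Run $j$ on $i$ at speed $s_{ij}(t)=\max\{\sigma_{ij},L_i(t)\}$, with share $\tau_{ij}(t)=x_{ij}/s_{ij}(t)$. Let $F_i(t)$ be the resulting energy of machine $i$ in slot $t$. We regard all of these as step functions of real time.

\begin{lemma}\label{lem:plan}
The energy of \avr\ is at most $\sum_i\int F_i$. Moreover, the shares of machine $i$ in slot $t$ sum to exactly $1$ whenever $L_i(t)>0$.
\end{lemma}
\begin{proof}
The shares of a machine sum to at most $1$ by the choice of its level. If the level is positive, equality holds by continuity and minimality. The shares of job $j$ sum to at most $\sum_i\theta_{ij}/|I_j|\le1$, because the optimal schedule never runs $j$ on two machines at once. So we have a plan for each slot. It completes a fraction $\sum_ix_{ij}/p_{ij}=1/|I_j|$ of job $j$, and \avr\ uses a cheapest such plan.
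\end{proof}

From now on we fix a machine and drop the index $i$. Let $\Psi(\lambda)=\max_{s\ge0}(\lambda s-P(s))$ for $\lambda\ge0$. This function is finite, convex and nondecreasing, with $\Psi(0)=0$ and $\Psi(P'(s))=sP'(s)-P(s)$. It also satisfies
\begin{equation}\label{eq:psi}
\Psi(a\lambda)\le a^q\,\Psi(\lambda)\qquad\text{for }0<a\le1.
\end{equation}
Indeed, let $b=a^{q-1}$. Then \eqref{eq:degree} gives $P(bs)\ge b^\alpha P(s)=a^qP(s)$, so $a\lambda\cdot bs-P(bs)\le a^q(\lambda s-P(s))$ for every $s\ge0$.

Put $g=P'(L)$ when $L>0$ and $g=0$ when $L=0$. In both cases $\Psi(g)=Lg-P(L)$. One may think of $\Psi(g)$ as the price of a unit of machine time. For $t\in I_j$ define
\[
H_j(t)=\frac{\sigma_j}{s_j(t)}\Bigl(P(s_j(t))+\Psi(g(t))\Bigr).
\]
By Lemma~\ref{lem:plan}, at each time either the shares sum to $1$ or $\Psi(g)=0$. Hence $F+\Psi(g)=\sum_j\tau_j\bigl(P(s_j)+\Psi(g)\bigr)$. Substituting $\tau_j=\theta_j\sigma_j/(|I_j|s_j)$ and integrating gives
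\begin{equation}\label{eq:cost}
\int F+\int\Psi(g)=\sum_j\theta_j\avg_{I_j}H_j .
\end{equation}
The next lemma takes the place of H\"older's inequality.

\begin{lemma}\label{lem:young}
For every $\lambda\ge0$, at every time in $I_j$,
\[
H_j\le P(c\sigma_j)+\Psi(\lambda)+\sigma_j\bigl(\max\{g,\lambda\}-c\lambda\bigr).
\]
\end{lemma}
\begin{proof}
We drop the index $j$ and write $\Lambda=\max\{g,\lambda\}$. Since $L\le s$, we have $g\le P'(s)$. Thus $\Psi(g)\le sP'(s)-P(s)$, which gives $H\le\sigma P'(s)$.

If $P'(s)\le\Lambda$, then $H\le\sigma\Lambda$. The claim follows because $P(c\sigma)+\Psi(\lambda)\ge c\sigma\lambda$ by the definition of $\Psi$.

Otherwise $P'(s)>\Lambda\ge g$. Then $s\ne L$, so $s=\sigma>L$ and $H=P(\sigma)+\Psi(g)$. Convexity of $P$ and the definition of $\Psi$ give
\begin{align*}
P(c\sigma)&\ge P(\sigma)+(c-1)\sigma P'(\sigma)\ge P(\sigma)+(c-1)\sigma\lambda,\\
\Psi(\lambda)&\ge L\lambda-P(L)=\Psi(g)-L(g-\lambda)\ge\Psi(g)-\sigma(\Lambda-\lambda).
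\end{align*}
Adding these gives $P(c\sigma)+\Psi(\lambda)\ge H+c\sigma\lambda-\sigma\Lambda$.
\end{proof}

\paragraph{A stronger distortion inequality.}
The minimum speeds are the reason why $\max\{g,\lambda\}$, and not $g$, appears in Lemma~\ref{lem:young}. The following theorem, proved in Appendix~\ref{app:distortion}, shows that this truncation does not affect the constant.

\begin{theorem}\label{thm:distortion}
Let $\Psi:[0,\infty)\to[0,\infty)$ be convex, with $\Psi(0)=0$, and satisfy~\eqref{eq:psi}. Let $g\ge0$ be a step function with bounded support. Let $I_1,\dots,I_n$ be bounded intervals of positive length, and let $\lambda_1,\dots,\lambda_n\ge0$ satisfy
\[
\avg_{I_j}\max\{g,\lambda_j\}\ge c\lambda_j\qquad\text{for all }j.
\]
Let $G(t)=\max\{\lambda_j:t\in I_j\}$, with $G(t)=0$ if no interval contains $t$. Then $\int\Psi(G)\le\int\Psi(g)$.
\end{theorem}

Taking $\Psi(\lambda)=\lambda^q$ and $\lambda_j=\avg_{I_j}g/c$ gives the upper bound of Theorem~\ref{thm:gm} for step functions and finitely many intervals. This is all that Theorem~\ref{thm:single} requires.

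\paragraph{The upper bound.}
We can now combine these facts.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Consider one machine. The function $\lambda\mapsto\avg_{I_j}\max\{g,\lambda\}-c\lambda$ is continuous, nonnegative at $0$, and negative for large $\lambda$. Let $\lambda_j\ge0$ be a zero of it. Averaging Lemma~\ref{lem:young} over $I_j$ with $\lambda=\lambda_j$ gives
\[
\avg_{I_j}H_j\le P(c\sigma_j)+\Psi(\lambda_j).
\]
Define $G$ as in Theorem~\ref{thm:distortion}. The sets $S_j\subseteq I_j$ are disjoint, have measure $\theta_j$, and satisfy $G\ge\lambda_j$ on $S_j$. Hence
\[
\sum_j\theta_j\Psi(\lambda_j)\le\int\Psi(G)\le\int\Psi(g).
\]
We substitute into~\eqref{eq:cost} and cancel the finite term $\int\Psi(g)$. Using~\eqref{eq:degree},
\[
\int F\le\sum_j\theta_jP(c\sigma_j)\le c^\alpha\sum_j\theta_jP(\sigma_j).
\]
Summing over the machines and applying Lemma~\ref{lem:plan} and~\eqref{eq:jensen} gives the upper bound. Tightness is Theorem~\ref{thm:lower}.
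\end{proof}

\section{An Algorithm Based on Externalities}\label{sec:ext}

Under \avr, a job divides its work among the slots without regard to the other jobs. We now let each job respond to them. We keep the model of Theorem~\ref{thm:multi}.

A \emph{cell} is a pair $e=(i,t)$ of a machine and a slot, and we write $E_e=E_i$. A \emph{route} for job $j$ gives work $x_e\ge0$ and a share $\tau_e\ge0$ for each cell whose slot lies in $I_j$. It must complete the job, place no work on machines with $p_{ij}=\infty$, and have shares summing to at most $1$ in each slot.

The algorithm \ext\ maintains a route $(x_{ek},\tau_{ek})_e$ for each released job $k$. It lets the shares in a cell sum to as much as $\alpha$. The \emph{virtual energy} of cell $e$ is $V_e=\sum_kE_e(x_{ek},\tau_{ek})$. Jobs are handled one at a time, in order of release. For job $j$, the algorithm chooses a route for $j$ and, in the cells of $I_j$, new shares $\tau'_{ek}\in[0,\tau_{ek}]$ for the earlier jobs $k$. It does so to minimize $\sum_eV_e$ subject to
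\begin{equation}\label{eq:cap}
\tau_{ej}+\sum_{k<j}\tau'_{ek}\le\alpha\qquad\text{for each cell $e$ of }I_j.
\end{equation}
The work of earlier jobs is never moved. Thus $j$ plays a best response when it pays for its own energy and for the extra energy of the jobs it forces to run faster. Shares only shrink, so each $V_e$ is nondecreasing over time.

When a slot begins, all jobs that can affect it have been handled. The algorithm divides the shares in the slot by $\alpha$ and executes the resulting plan. Every job is therefore completed in its window.

\begin{theorem}\label{thm:ext}
On unrelated machines with power functions of degree at most $\alpha$, \ext\ is $\alpha^\alpha$-competitive.
\end{theorem}

The program for job $j$ minimizes a lower semicontinuous convex function over a compact convex set. Making all shares small, and positive where there is work, gives a point of finite value at which~\eqref{eq:cap} is strict. So an optimum exists, and the constraints~\eqref{eq:cap} have Lagrange multipliers $\mu^j_e\ge0$~\cite[Section~28]{Roc70}. The optimum minimizes the Lagrangian, and $\mu_e^j=0$ unless~\eqref{eq:cap} is tight. Let $\Delta_j$ be the increase in $\sum_eV_e$ caused by job $j$.

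\begin{lemma}\label{lem:ext}
For every route $(x^*,\tau^*)$ for job $j$,
\[
\Delta_j\le\sum_e\bigl(E_e(x_e^*,\tau_e^*)+\mu_e^j\tau_e^*\bigr).
\]
Moreover, $\alpha\mu_e^j\le(\alpha-1)V_e$ for each cell $e$ of $I_j$, where $V_e$ is taken just after $j$ is handled.
\end{lemma}
\begin{proof}
Write $\mu_e=\mu_e^j$. The Lagrangian separates over the route of $j$ and the individual shares $\tau'_{ek}$. Hence the chosen route minimizes $\sum_e(E_e(x_e,\tau_e)+\mu_e\tau_e)$ over all routes for $j$, and $\tau'_{ek}$ minimizes $E_e(x_{ek},\tau)+\mu_e\tau$ over $\tau\in[0,\tau_{ek}]$.

Comparing $\tau'_{ek}$ with $\tau_{ek}$, the energy of the earlier jobs in cell $e$ grows by at most
\[
\mu_e\sum_{k<j}(\tau_{ek}-\tau'_{ek})\le\mu_e\Bigl(\alpha-\sum_{k<j}\tau'_{ek}\Bigr)=\mu_e\tau_{ej}.
\]
So $\Delta_j\le\sum_e(E_e(x_{ej},\tau_{ej})+\mu_e\tau_{ej})$, and the first claim follows from the minimality of the route.

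Now let $(x,\tau)$ be the new work and share in cell $e$ of any job $k\le j$. For $0<b<1$, replacing $\tau$ by $b\tau$ is allowed in the minimization of the Lagrangian. By~\eqref{eq:degree}, $E_e(x,b\tau)\le b^{1-\alpha}E_e(x,\tau)$. Hence
\[
(1-b)\mu_e\tau\le(b^{1-\alpha}-1)E_e(x,\tau).
\]
Dividing by $1-b$ and letting $b\to1$ gives $\mu_e\tau\le(\alpha-1)E_e(x,\tau)$. The second claim follows by summing over $k$, since the shares sum to $\alpha$ whenever $\mu_e>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Let $V=\sum_eV_e$ be the final virtual energy. An optimal schedule gives a route $(x_{ej}^*,\tau_{ej}^*)_e$ for each job $j$, with $\sum_j\tau_{ej}^*\le1$ in each cell and $\sum_{e,j}E_e(x_{ej}^*,\tau_{ej}^*)\le\OPT$. By Lemma~\ref{lem:ext} and the monotonicity of $V_e$,
\[
V=\sum_j\Delta_j\le\OPT+\sum_e\sum_j\mu_e^j\tau_{ej}^*\le\OPT+\frac{\alpha-1}{\alpha}\,V.
\]
Thus $V\le\alpha\,\OPT$. By~\eqref{eq:degree}, dividing the shares by $\alpha$ multiplies the energy by at most $\alpha^{\alpha-1}$.
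\end{proof}

\section{Concluding remarks}

\avr\ is one of many policies in which each job chooses its rate over time from its own window alone. The argument of Section~\ref{sec:single} bounds the ratio of any such policy by the $\alpha$-th power of the norm of a corresponding maximal operator. It would be interesting to find the best of these policies. This may be delicate, since power functions are not extremal even for the centered maximal operator~\cite{Mad26}.

We have not shown that the ratio in Theorem~\ref{thm:ext} is the best possible. We do not know whether unrelated machines admit a ratio of $2^{O(\alpha)}$, as a single machine does for large $\alpha$.

\begin{thebibliography}{99}

\bibitem{AAG15} S.~Albers, A.~Antoniadis, and G.~Greiner. On multi-processor speed scaling with migration. \emph{Journal of Computer and System Sciences}, 81(7), 2015.

\bibitem{ABLLS17} S.~Albers, E.~Bampis, D.~Letsios, G.~Lucarelli, and R.~Stotz. Scheduling on power-heterogeneous processors. \emph{Information and Computation}, 257, 2017.

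\bibitem{BKLLS18} E.~Bampis, A.~Kononov, D.~Letsios, G.~Lucarelli, and M.~Sviridenko. Energy-efficient scheduling and routing via randomized rounding. \emph{Journal of Scheduling}, 21, 2018.

\bibitem{BBCP11} N.~Bansal, D.~P. Bunde, H.-L. Chan, and K.~Pruhs. Average rate speed scaling. \emph{Algorithmica}, 60(4), 2011.

\bibitem{BCKP12} N.~Bansal, H.-L. Chan, D.~Katz, and K.~Pruhs. Improved bounds for speed scaling in devices obeying the cube-root rule. \emph{Theory of Computing}, 8, 2012.

\bibitem{BKP07} N.~Bansal, T.~Kimbrel, and K.~Pruhs. Speed scaling to manage energy and temperature. \emph{Journal of the ACM}, 54(1), 2007.

\bibitem{CCGMO} R.~Cole, J.~R. Correa, V.~Gkatzelis, V.~Mirrokni, and N.~Olver. Inner product spaces for MinSum coordination mechanisms. In \emph{STOC}, 2011. Preprint on arXiv, October 2010.

\bibitem{GK98} L.~Grafakos and J.~Kinnunen. Sharp inequalities for maximal functions associated with general measures. \emph{Proceedings of the Royal Society of Edinburgh A}, 128, 1998.

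\bibitem{GM97} L.~Grafakos and S.~Montgomery-Smith. Best constants for uncentred maximal functions. \emph{Bulletin of the London Mathematical Society}, 29(1), 1997.

\bibitem{GKP12} A.~Gupta, R.~Krishnaswamy, and K.~Pruhs. Online primal-dual for non-linear optimization with applications to speed scaling. In \emph{WAOA}, 2012.

\bibitem{KP15} P.~Kling and P.~Pietrzyk. Profitable scheduling on multiple speed-scalable processors. \emph{ACM Transactions on Parallel Computing}, 2(3), 2015.

\bibitem{LL78} E.~L. Lawler and J.~Labetoulle. On preemptive scheduling of unrelated parallel processors by linear programming. \emph{Journal of the ACM}, 25(4), 1978.

\bibitem{Mad26} J.~Madrid. The norm of the centered Hardy--Littlewood maximal operator. arXiv:2609.12440, 2026.

\bibitem{Roc70} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{YDS95} F.~Yao, A.~Demers, and S.~Shenker. A scheduling model for reduced CPU energy. In \emph{FOCS}, 1995.

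\end{thebibliography}

\appendix

\section{Lower Bounds}\label{app:lower}

The instance consists of two mirror-image families of nested windows. Each window extends a little way into the region where an optimal schedule runs the other family. Without this overlap the construction would give only the bound $\alpha^\alpha$ of~\cite{YDS95}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{One machine.}
Fix rationals $\beta\in(0,1)$ and $\gamma>1$, and let $u_k=\gamma^k$. For each $k=1,\dots,N$ there are two jobs, with windows
\[
[-\beta u_k,\,u_k]\qquad\text{and}\qquad[-u_k,\,\beta u_k],
\]
each of size $w_k=(1-1/\gamma)\,u_k^{1/q}$. Shifting time, and scaling time and sizes by a common factor, leaves the ratio of energies unchanged. So the endpoints can be made nonnegative integers.

Run the first job of pair $k$ during $[u_{k-1},u_k]$ and the second during $[-u_k,-u_{k-1}]$, both at speed $u_k^{-1/\alpha}$. This is feasible, and each job uses energy $1-1/\gamma$. Hence
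\[
\OPT\le2N(1-1/\gamma).
\]

To bound the energy of \avr\ from below, let $g(t)=|t|^{-1/q}$ for $\beta\le|t|\le u_N$, and $g(t)=0$ otherwise. In what follows, $O(\cdot)$ hides constants that depend only on $\alpha$, $\beta$ and $\gamma$. We have $\norm g_q^q=2N\ln\gamma+O(1)$. Since $\int_\beta^bt^{-1/q}\,dt=\alpha(b^{1/\alpha}-\beta^{1/\alpha})$, either window $I$ of pair $k$ satisfies
\[
\avg_Ig=\frac{\alpha(1+\beta^{1/\alpha})u_k^{1/\alpha}-2\alpha\beta^{1/\alpha}}{(1+\beta)u_k}.
\]
Put $A(\beta)=\alpha(1+\beta^{1/\alpha})/(1+\beta)$. Then $w_k\avg_Ig=(1-1/\gamma)A(\beta)-O(u_k^{-1/\alpha})$, and the error terms form a geometric series. By the equality in Lemma~\ref{lem:cross},
\[
\ip{s,g}=2N(1-1/\gamma)A(\beta)-O(1).
\]
H\"older's inequality gives $\norm s_\alpha^\alpha\ge\ip{s,g}^\alpha/(\norm g_q^q)^{\alpha-1}$. Therefore
\[
\liminf_{N\to\infty}\frac{\norm s_\alpha^\alpha}{\OPT}\ge A(\beta)^\alpha\left(\frac{1-1/\gamma}{\ln\gamma}\right)^{\alpha-1}.
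\]
The last factor tends to $1$ as $\gamma\to1$. At $\beta=c^{-q}$ we have $\beta^{1/\alpha}=c^{1-q}=c\beta$, and~\eqref{eq:c} gives $\alpha(1+c^{1-q})=c+c^{1-q}=c(1+\beta)$. So $A(c^{-q})=c$. Letting $\beta\to c^{-q}$ through the rationals proves the bound.

\medskip
\emph{Several machines.}
Take $m$ copies of each job. Giving each machine one copy of the instance shows that the optimal energy grows by a factor of at most $m$. In a slot where the single-machine speed of \avr\ was $s$, it must now do work $ms$ in total machine time at most $m$. By Jensen's inequality this takes energy at least $ms^\alpha$. So the ratio does not decrease.
\end{proof}

\section{The distortion inequality}\label{app:distortion}

The proof follows the covering approach to sharp maximal inequalities on the line~\cite{GM97,GK98}, adapted to the truncation and to a general function $\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
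Fix $\lambda>0$. The set $U_\lambda=\{t:G(t)\ge\lambda\}$ is the union of the intervals $I_j$ with $\lambda_j\ge\lambda$. For such an interval, $\max\{g,\lambda\}\ge(\lambda/\lambda_j)\max\{g,\lambda_j\}$. So the hypothesis gives $\int_{I_j}f\ge0$, where
\[
f=\max\{g,\lambda\}-c\lambda=(g-\lambda)_+-(c-1)\lambda.
\]
Note that $f_+=(g-c\lambda)_+$.

Choose a minimal subfamily of these intervals whose union is still $U_\lambda$. Among three intervals with a common point, one lies in the union of the other two. Hence no point is covered more than twice. Let $D$ be the set of points covered twice. Summing over the subfamily,
\[
0\le\int_{U_\lambda}f+\int_Df\le\int(g-\lambda)_+-(c-1)\lambda|U_\lambda|+\int(g-c\lambda)_+.
\]
That is,
\begin{equation}\label{eq:weak}
(c-1)\lambda|U_\lambda|\le\int(g-\lambda)_++c\int(g/c-\lambda)_+.
\end{equation}

For $b>0$, integration by parts and~\eqref{eq:psi} give
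\[
\int_0^\infty\frac{\Psi'(\lambda)}{\lambda}(b-\lambda)_+\,d\lambda
=\int_0^b\frac{b\,\Psi(\lambda)}{\lambda^2}\,d\lambda
\le\Psi(b)\int_0^b\frac{b\,(\lambda/b)^q}{\lambda^2}\,d\lambda
=(\alpha-1)\Psi(b).
\]
The boundary term at $0$ vanishes because $\Psi(\lambda)=O(\lambda^q)$ and $q>1$. The resulting inequality is trivial for $b=0$.

Multiply~\eqref{eq:weak} by $\Psi'(\lambda)/\lambda$ and integrate over $\lambda>0$. The left side becomes $(c-1)\int\Psi(G)$. On the right we apply the last inequality with $b=g(t)$ and with $b=g(t)/c$, and then use~\eqref{eq:psi} once more:
\[
(c-1)\int\Psi(G)\le(\alpha-1)\int\bigl(\Psi(g)+c\,\Psi(g/c)\bigr)\le(\alpha-1)(1+c^{1-q})\int\Psi(g).
\]
By~\eqref{eq:c2}, the constant on the right equals $c-1$.
\end{proof}

\end{document}
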